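# The projective dimension of a localization of a commutative ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the projective dimension of every flat epimorphism of commutative rings $R\to U$, in particular of every localization $S^{-1}R$, in terms of the homology of finite simplicial complexes attached to prime ideals. It depends only on the pair of spaces $\operatorname{Spec}U\subset\operatorname{Spec}R$ and on the residue characteristics. The conditions $\operatorname{pd}U\le1$ and $\operatorname{pd}U\le2$ are purely topological, but $\operatorname{pd}U\le3$ is not. As an application we prove both Optimistic Conjectures of Positselski and Slávik on strongly flat modules.

## 1. Introduction

All rings are commutative, and we work in ZFC. Positselski [P2] asks how one can prove that $\operatorname{pd}_RU\le1$ for a given ring epimorphism $R\to U$. For flat epimorphisms we give a necessary and sufficient condition, with any $n$ in place of $1$.

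### Previous results

Kaplansky [K] proved that the fraction field of a local domain has projective dimension at most $1$ exactly when it is countably generated. After work of Lee [L] and Fuchs–Salce [FS], Angeleri Hügel, Herbera and Trlifaj [AHT] treated multiplicative sets $S$ of non-zero-divisors: $\operatorname{pd}S^{-1}R\le1$ if and only if $S^{-1}R/R$ is a direct sum of countably presented modules.

For a general flat epimorphism, let $\mathbb G=\{I: IU=U\}$ be its Gabriel filter. Then $\operatorname{pd}U\le1$ if $\mathbb G$ has a countable base [P1]. The same holds if all $R/I$ with $I\in\mathbb G$ are semilocal of dimension zero [BP, P2].

Higher values were computed for special rings: valuation rings, polynomial rings and certain regular local rings by Osofsky [O1, O2], and certain Boolean rings by Pierce [Pi] and Aoki [A]. There are also upper bounds by cardinality and, for Noetherian rings, by Krull dimension [RG]. To my knowledge no description was known for general rings. Any description must involve set theory, since $\operatorname{pd}_{\mathbb R[x,y,z]}\mathbb R(x,y,z)=2$ is equivalent to the continuum hypothesis [O2].

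### The criterion

Call a subset of $X=\operatorname{Spec}R$ *basic* if it is $V(I)$ for a finitely generated ideal $I$. A *Thomason set* is a union of basic sets. It has *countable type* if it is a countable such union. The Thomason sets are the open sets of Hochster's *dual topology*, and the basic sets are the quasi-compact ones [H1].

Each Thomason set $W$ determines an object $L_W$ of the derived category $D(R)$, the localization of $R$ away from $W$. For a flat epimorphism we have $U\cong L_W$, where $W=\{\mathfrak p:\mathfrak pU=U\}$ is the complement of $\operatorname{Spec}U$ (see §2).

Write $W=\bigcup_{s\in\Sigma}Z_s$ with the $Z_s$ basic, in any way. For $N\subset\Sigma$ put $W_N=\bigcup_{s\in N}Z_s$. A *closure rule* $f$ assigns a countable subset of $\Sigma$ to each finite subset of $\Sigma$. A set $N$ is *$f$-closed* if $f(e)\subset N$ for all finite $e\subset N$.

Given $N_1,\dots,N_m\subset\Sigma$ and $A\subset[m]=\{1,\dots,m\}$, put $N_A=\bigcap_{i\in A}N_i$, with $N_\emptyset=\Sigma$. The *nerve at $\mathfrak p$* is the simplicial complex
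$$\Delta_{\mathfrak p}=\{A\subset[m]:\mathfrak p\in W_{N_A}\}.$$
For $U=S^{-1}R$ one can take $\Sigma=S$ and $Z_s=V(s)$. Then, for $\mathfrak p\in W$, this is the usual nerve of the sets $N_i\cap\mathfrak p$. Note that $\Delta_{\mathfrak q}\subset\Delta_{\mathfrak p}$ for all $\mathfrak p$ in a sufficiently small basic set containing $\mathfrak q$. As usual, $\tilde H_{-1}(\{\emptyset\};k)=k$.

**Theorem A.** *One has $\operatorname{pd}L_W\le0$ if and only if $W$ is open and closed. For $n\ge1$, one has $\operatorname{pd}L_W\le n$ if and only if there is a closure rule $f$ such that, for all finite families $N_1,\dots,N_m$ of countable $f$-closed sets and all $\mathfrak q\in W$:*

**(a)** *$\tilde H_j(\Delta_{\mathfrak q};k(\mathfrak q))=0$ for $j\ge n-1$;*

**(b)** *$\tilde H_{n-2}(\Delta_{\mathfrak q};k(\mathfrak q))\to\tilde H_{n-2}(\Delta_{\mathfrak p};k(\mathfrak q))$ is injective for all $\mathfrak p$ in a sufficiently small basic set containing $\mathfrak q$.*

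*In that case $f$ can be chosen so that (a) and (b) hold for $f$-closed sets of any cardinality.*

For $n=1$ the criterion takes a simple form.

**Theorem B.** *One has $\operatorname{pd}L_W\le1$ if and only if $W$ is a disjoint union of Thomason sets of countable type.*

The main theorem of [P2] is the case where the pieces are single points. Over a local ring there is at most one nonempty piece, so $\operatorname{pd}U\le1$ if and only if $\mathbb G$ has a countable base.

**Theorem C.**

1. *The number $\max(1,\operatorname{pd}L_W)$ depends only on the space $W$, with its dual topology, and the function $\mathfrak q\mapsto\operatorname{char}k(\mathfrak q)$ on $W$.*
2. *Whether $\operatorname{pd}L_W\le2$ depends only on that space.*
3. *Suppose every pair of primes $\mathfrak q\subset\mathfrak p$ of $R$ lifts to such a pair in an $R$-algebra $R'$. Then $\operatorname{pd}_{R'}(L_W\otimes_R^{\mathbf L}R')=\operatorname{pd}_RL_W$. This applies to integral extensions and to $R\to R_{\rm red}$.*
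4. *For Noetherian $R$, the supremum of the projective dimensions of all flat modules depends only on the poset $\operatorname{Spec}R$ labelled by residue characteristics.*

The characteristic cannot be omitted from (1), and (2) is sharp.

**Theorem D.** *For a field $k$, put $c(k)=4$ if $\operatorname{char}k=2$ and $c(k)=3$ otherwise.*

1. *There is a profinite space whose ring of locally constant $k$-valued functions has global dimension $c(k)$ for every $k$. Thus the global dimension of a commutative von Neumann regular ring is not determined by its Boolean algebra of idempotents.*
2. *There are one-dimensional domains $R_k\supset k$, all with homeomorphic spectra, whose fraction fields have projective dimension $c(k)$.*

Finally, let $R\to U_i$ ($i\in[m]$) be flat epimorphisms with Gabriel filters $\mathbb G_i$. Put $U_J=\bigotimes_{j\in J}U_j$ for $J\subset[m]$. A module $C$ is *weakly cotorsion* if $\operatorname{Ext}^1(U_J,C)=0$ for all $J$. A module $F$ is *strongly flat* if $\operatorname{Ext}^1(F,C)=0$ for all such $C$.

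**Theorem E.** *Assume $\operatorname{pd}_RU_J\le1$ for all $J$. A flat module $F$ is strongly flat if and only if $F\otimes_RR'$ is projective over $R'$ for all the rings*
$$R'=U_J\Big/\sum_{i\notin J}I_iU_J,\qquad J\subset[m],\quad I_i\in\mathbb G_i .$$
*Conversely, for $m=1$, the validity of this characterization implies $\operatorname{pd}_RU_1\le1$.*

For localizations at multiplicative sets, this proves Optimistic Conjectures 1.1 and 1.9 of [PS]. They were proved there when each multiplicative set is countable or has bounded torsion. Further cases with $m=1$ are in [BP, P1, P2].

**Sources of ideas.** Closing off subsets under the splitting maps of a free resolution is the method of Kaplansky and Osofsky. The role of the nerves is analogous to Hochster's formula for monomial ideals [H2]. Theorem D combines Reisner's example [Re] with products of one-point compactifications, as used by Wiegand and Aoki (see [A]).

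## 2. Preliminaries

Complexes are graded homologically, and tensor products in $D(R)$ are derived. Put $\operatorname{Ext}^i(T,M)=\operatorname{Hom}_{D(R)}(T,M[i])$. We write $\operatorname{pd}T\le d$ if this vanishes for all modules $M$ and all $i>d$. If $M$ is a module over an $R$-algebra $R'$, then $\operatorname{Ext}^i_R(T,M)=\operatorname{Ext}^i_{R'}(T\otimes R',M)$.

Let $P$ be a K-projective complex of projectives with $\operatorname{pd}P\le d$. Testing against injective modules gives $H_j(P)=0$ for $j>d$. Hence $\operatorname{Ext}^1(\operatorname{coker}\partial_{d+1},-)=\operatorname{Ext}^{d+1}(P,-)=0$. So $P$ is the direct sum of a contractible complex and a K-projective complex $Q$ of projectives with $Q_j=0$ for $j>d$ (cf. [AF]).

It follows that base change does not increase $\operatorname{pd}$. It also follows that $\operatorname{pd}P\le d$ if and only if there is a linear map $h$ of degree one with $\partial h+h\partial=\mathrm{id}$ in degrees $>d$.

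**Lemma 2.1.**

1. *If $X$ is covered by sets $V(I)$, with $I$ finitely generated and $\operatorname{pd}_{R/I}(T\otimes R/I)\le d$, then $\operatorname{pd}T\le d$.*
2. *(Auslander's lemma.) Let a K-projective complex $P$ be the union of a continuous well-ordered chain of degreewise split subcomplexes $P^\alpha$, with $P^0=0$. If all $P^{\alpha+1}/P^\alpha$ are K-projective with $\operatorname{pd}\le d$, then $\operatorname{pd}P\le d$.*
3. *Let $\operatorname{pd}T\le d$ and $\zeta\in H_d(T)$. There is a finitely generated ideal $J$ such that, for every $R$-algebra $R'$, the class $\zeta$ vanishes in $H_d(T\otimes R')$ if and only if $JR'=0$.*

*Proof.* (1) Finitely many of the $V(I)$ cover $X$, and the product of the corresponding ideals is nilpotent. So every module has a finite filtration by modules over the rings $R/I$.

(2) Given a cocycle of degree $>d$ in $\operatorname{Hom}(P,M)$, construct compatible primitives on the $P^\alpha$ by induction. At a successor step, extend the primitive linearly. The error is a cocycle on $P^{\alpha+1}/P^\alpha$, hence a coboundary, and can be corrected. At limit steps take unions.

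(3) Represent $T$ by $Q$ as above, so that $\zeta\in Q_d$. Embed $Q_d$ as a summand of a free module, and let $J$ be generated by the coordinates of $\zeta$. ∎

For a Thomason set $W$ there is a triangle $\Gamma_W\to R\to L_W$. If $W=V(x_1,\dots,x_r)$, then $\Gamma_W=\bigotimes_i(R\to R[1/x_i])$. We use the following standard facts (see [BF]).

* The triangle commutes with base change and takes directed unions to homotopy colimits.
* $\Gamma_\emptyset=0=L_X$, $\ \Gamma_W\otimes\Gamma_{W'}=\Gamma_{W\cap W'}$, and $L_W\otimes L_{W'}=L_{W\cup W'}$. Also, $\Gamma$ takes disjoint unions to direct sums.
* Call $T$ *supported on $W$* if $L_W\otimes T=0$. These objects form the localizing subcategory generated by the Koszul complexes $K(\mathbf x)$ with $V(\mathbf x)\subset W$. It contains $\Gamma_W$.

The triangle shows that for $n\ge1$,
$$\operatorname{pd}L_W\le n\iff\operatorname{pd}\Gamma_W\le n-1.\tag{1}$$

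Let $u:R\to U$ be a flat epimorphism and $W=\bigcup_{I\in\mathbb G}V(I)$. This set is Thomason, since $\mathbb G$ has a base of finitely generated ideals. Its preimage in $\operatorname{Spec}U$ is empty, so $U\cong L_W\otimes U$. The kernel and cokernel of $u$ are killed by $U\otimes-$. By flatness they are directed unions of modules over rings $R/I$ with $I\in\mathbb G$, so they are supported on $W$. Hence $L_W\cong L_W\otimes U\cong U$.

## 3. Sets of countable type

The element $a$ in the next lemma is needed for rings of mixed characteristic.

**Lemma 3.1.** *Let $T$ be supported on a Thomason set $\Omega$ of countable type, and let $a\in R$ satisfy $V(a)\subset\Omega$. Suppose that*
$$\operatorname{Ext}^i(T,M)=0\quad(i>d+1),\qquad a\operatorname{Ext}^{d+1}(T,M)=0\tag{2}$$
*whenever $M$ is killed by a finitely generated ideal $I$ with $V(I)\subset\Omega$. Then (2) holds for every module $M$.*

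*Proof.* Choose finitely generated ideals $I_t=(\mathbf x_t)$, $t\in\mathbb N$, with $\Omega=\bigcup V(I_t)$ and $I_{t+1}\subset aI_t^2$. Every ideal $I$ as in the statement contains some $I_t$. Express $\mathbf x_{t+1}$ through $\mathbf x_t$ with coefficients in $aI_t$. This gives maps of Koszul complexes $K_{t+1}\to K_t$ which are the identity in degree $0$ and have entries in $aI_t$ in positive degrees.

The homotopy colimit $E$ of the duals $K_t^*$ is supported on $\Omega$ and maps to $R$. This map becomes an isomorphism after tensoring with any $R/I_t$, since the later transition maps then vanish outside degree $0$. If $V(\mathbf x)\subset\Omega$, the homology of $K(\mathbf x)$ is killed by some $I_t$. So the cone of $E\to R$ is killed by tensoring with all these $K(\mathbf x)$, and hence with $\Gamma_\Omega$. Thus $E\cong\Gamma_\Omega$ and $T\cong T\otimes E$. We obtain Milnor sequences
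$$0\to{\lim}^1\operatorname{Ext}^{i-1}(T,K_t\otimes M)\to\operatorname{Ext}^i(T,M)\to\lim\operatorname{Ext}^i(T,K_t\otimes M)\to0 .$$

On modules killed by some $I_t$, the functor $\Phi=\operatorname{Ext}^{d+1}(T,-)$ is right exact and killed by $a$. In particular $\Phi(H)=\Phi(H/aH)$. Suppose a bounded complex $Y$ has homology only in degrees $\ge0$, killed by some $I_t$. Then
$$\operatorname{Ext}^i(T,Y)=0\quad(i>d+1),\qquad \operatorname{Ext}^{d+1}(T,Y)=\Phi(H_0Y).$$
So the tower $\operatorname{Ext}^i(T,K_t\otimes M)$ vanishes for $i>d+1$. For $i=d+1$ it is $\Phi(M/I_tM)$, which is killed by $a$ and has surjective transition maps. It remains to show that the tower for $i=d$ is Mittag-Leffler.

Fix $t$. For $s>t$ let $Y_s$ be the fibre of $K_s\otimes M\to K_t\otimes M$. Cancelling the identity map in degree $0$ shows that $Y_s$ has homology only in degrees $\ge0$, and that
$$H_0(Y_s)=\operatorname{coker}\bigl((K_s)_1\oplus(K_t)_2\to(K_t)_1\bigr)\otimes_RM$$
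(ordinary tensor product). The map $(K_s)_1\to(K_t)_1$ is divisible by $a$, so $H_0(Y_s)\to H_0(Y_{t+1})$ is an isomorphism modulo $a$. Hence $\operatorname{Ext}^{d+1}(T,Y_s)\to\operatorname{Ext}^{d+1}(T,Y_{t+1})$ is an isomorphism.

The image of $\operatorname{Ext}^d(T,K_s\otimes M)$ in $\operatorname{Ext}^d(T,K_t\otimes M)$ is the kernel of the connecting map to $\operatorname{Ext}^{d+1}(T,Y_s)$. It is therefore independent of $s>t$. ∎

**Corollary 3.2.** *Let $W$ be a disjoint union of Thomason sets of countable type. If $\operatorname{pd}_{R/I}(T\otimes R/I)\le d$ for all finitely generated $I$ with $V(I)\subset W$, then $\operatorname{pd}_R(\Gamma_W\otimes T)\le d$.*

*Proof.* Decomposing $\Gamma_W$ as a direct sum, we may assume that $W$ has countable type. For these $I$ we have $\Gamma_W\otimes R/I\cong R/I$. Apply Lemma 3.1 to $\Gamma_W\otimes T$ with $a=1$. ∎

## 4. Cubes of local cohomology complexes

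A *cube* consists of Thomason sets $W_A$ for $A\subset[m]$, with $W_B\subset W_A$ whenever $A\subset B$, together with a commutative diagram of complexes $G_B\to G_A\to R$. We require $G_A$ to be a K-projective complex of free modules such that $G_A\to R$ represents $\Gamma_{W_A}\to R$. Cubes can be base changed.

Let $T$ be the total complex of
$$\cdots\to\bigoplus_{|A|=2}G_A\to\bigoplus_{|A|=1}G_A\to G_\emptyset ,$$
with the simplicial signs. Put $\Delta_{\mathfrak p}=\{A:\mathfrak p\in W_A\}$. This complex has no faces at all when $\mathfrak p\notin W_\emptyset$.

For a simplicial complex $\Delta$ on $[m]$, let $\mathsf C(\Delta;\Lambda)$ be its augmented chain complex over a ring $\Lambda$, with a face $A$ placed in degree $|A|$. Write its homology as $h_j(\Delta;\Lambda)=\tilde H_{j-1}(\Delta;\Lambda)$. The terms $G_A$ with $A\in\Delta$ form a subcomplex $T_\Delta$, and there are maps
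$$T\leftarrow T_\Delta\to\mathsf C(\Delta;R).$$

* If $\Delta\subset\Delta_{\mathfrak p}$ for all $\mathfrak p$, the right arrow is a quasi-isomorphism. We get $\alpha_\Delta:\mathsf C(\Delta;R)\to T$ in $D(R)$.
* If $\Delta_{\mathfrak p}\subset\Delta$ for all $\mathfrak p$, the left arrow is a quasi-isomorphism. We get $\beta_\Delta:T\to\mathsf C(\Delta;R)$.

These maps are compatible with base change and with inclusions of simplicial complexes. The composite $\beta_{\Delta'}\alpha_\Delta$ is induced by inclusion. In particular $T\otimes k(\mathfrak p)\cong\mathsf C(\Delta_{\mathfrak p};k(\mathfrak p))$.

Call a basic set $Z\ni\mathfrak q$ *small at $\mathfrak q$* if the finite set $\{\Delta_{\mathfrak p}:\mathfrak p\in Z\}$ does not change when $Z$ is shrunk to another basic set containing $\mathfrak q$. Small sets exist. If $Z$ is small and $\mathfrak p\in Z$, then $\Delta_{\mathfrak p}$ contains $\Delta_{\mathfrak q}$, and it occurs at some point of every basic set containing $\mathfrak q$.

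Fix $d\ge0$ and consider two conditions at a point $\mathfrak q$. For $d=n-1$ they are those of Theorem A.

**(a)** $h_j(\Delta_{\mathfrak q};k(\mathfrak q))=0$ for $j>d$.

**(b)** $h_d(\Delta_{\mathfrak q};k(\mathfrak q))\to h_d(\Delta_{\mathfrak p};k(\mathfrak q))$ is injective for all $\mathfrak p$ in a set small at $\mathfrak q$.

In both, $k(\mathfrak q)$ can be replaced by its prime field. Both are trivially true for $\mathfrak q\notin W_\emptyset$.

**Lemma 4.1.** *Suppose (a) holds everywhere and (b) holds at a point $\mathfrak r$ of characteristic $\ell>0$. Then (b) holds at $\mathfrak r$ with rational coefficients as well.*

*Proof.* Choose the small set inside $V(\ell)$, and let $\mathfrak p$ belong to it. By (a) at $\mathfrak p$ and (b) at $\mathfrak r$, the relative group $h_{d+1}(\Delta_{\mathfrak p},\Delta_{\mathfrak r};\mathbb F_\ell)$ vanishes. By universal coefficients, so does $h_{d+1}(\Delta_{\mathfrak p},\Delta_{\mathfrak r};\mathbb Q)$. ∎

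**Proposition 4.2.** *If $\operatorname{pd}T\le d$, then (a) and (b) hold at every point.*

*Proof.* Base change to residue fields gives (a). We prove (b) first at points of positive characteristic, over all rings, and then at points of characteristic zero.

Suppose (b) fails at $\mathfrak q$. Let $\Lambda$ be the image of $\mathbb Z$ in $k(\mathfrak q)$, and let $\kappa$ be its fraction field. After dividing $R$ by a finitely generated ideal, we may assume that $R$ is a $\Lambda$-algebra and that $X$ is small at $\mathfrak q$.

There is a $d$-cycle $z\in\mathsf C(\Delta_{\mathfrak q};\Lambda)$ such that
$$Y=\{\mathfrak p: z\text{ is a boundary in }\mathsf C(\Delta_{\mathfrak p};\kappa)\}$$
is nonempty and does not contain $\mathfrak q$. Clearing denominators, assume that $z$ is a boundary in $\mathsf C(\Delta_{\mathfrak p};\Lambda)$ for every $\mathfrak p\in Y$. By smallness, every basic set containing $\mathfrak q$ meets $Y$. We show that $Y$ is Zariski open and closed. Then $X\setminus Y$ is basic, a contradiction.

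Apply Lemma 2.1(3) to $\alpha_{\Delta_{\mathfrak q}}(z)\in H_d(T)$, obtaining an ideal $J$. Then
$$V(J)=\{\mathfrak p:z\text{ is a boundary in }\mathsf C(\Delta_{\mathfrak p};k(\mathfrak p))\}\supset Y.$$
For $\mathfrak p\in Y$, choose a finitely generated ideal $I(\mathfrak p)$ defining a set small at $\mathfrak p$. This set lies in $Y$. Over $R/I(\mathfrak p)^t$, the map $\alpha_{\Delta_{\mathfrak q}}$ factors through $\alpha_{\Delta_{\mathfrak p}}$ and so kills $z$. Therefore
$$J\subset I(\mathfrak p)^t\qquad\text{for all }t.\tag{3}$$

Next, $Y'=V(J)\setminus Y$ is Thomason. If $\Lambda$ is a finite field, $Y'$ is empty. If $\Lambda=\mathbb Z$, every $\mathfrak r\in Y'$ has positive characteristic, so (b) is already known at $\mathfrak r$. By Lemma 4.1, a set small at $\mathfrak r$ misses $Y$, and its intersection with $V(J)$ is a basic subset of $Y'$ containing $\mathfrak r$.

Since $V(J)$ is quasi-compact in the dual topology, $Y'$ is basic and $Y=V(I)$ for a finite product $I=I(\mathfrak p_1)\cdots I(\mathfrak p_e)$. By (3), $J^e\subset I^t$ for all $t$.

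Let $\mathfrak p\in Y$. The ideals $IR_{\mathfrak p}$ and $JR_{\mathfrak p}$ have the same radical, so $J^eR_{\mathfrak p}\subset J^{e+1}R_{\mathfrak p}$. Nakayama's lemma gives $J^eR_{\mathfrak p}=0$. Thus $V(J)$ contains a Zariski neighbourhood of $\mathfrak p$. Removing the closed set $Y'$, we see that $Y$ does too. So the closed set $Y$ is open. ∎

**Proposition 4.3.** *If all $W_A$ have countable type, and (a) and (b) hold at every point, then $\operatorname{pd}T\le d$.*

*Proof.* The hypotheses pass to quotient rings. Define the *kind* of a point $\mathfrak p$ to be the complex $\Delta_{\mathfrak p}$ together with the information whether $\operatorname{char}k(\mathfrak p)=0$. We induct on the number of kinds occurring in $X$. If there are none, then $R=0$.

By Lemma 2.1(1), we may fix $\mathfrak q$ and assume that $X$ is small at $\mathfrak q$ and that $R$ is a $\Lambda$-algebra. Here $\Lambda$ and $\kappa$ are as in the previous proof.

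Choose cycles over $\Lambda$ representing a basis of $h_*(\Delta_{\mathfrak q};\kappa)$. They define a chain map $g:B\to\mathsf C(\Delta_{\mathfrak q};\Lambda)$, where $B$ is a finite free graded $\Lambda$-module with zero differential. By (a), $B_j=0$ for $j>d$. By (b), the cokernels of the finitely many maps
$$H^d\operatorname{Hom}_\Lambda(\mathsf C(\Delta_{\mathfrak p};\Lambda),\Lambda)\to\operatorname{Hom}_\Lambda(B_d,\Lambda)\qquad(\mathfrak p\in X)\tag{4}$$
are torsion. Choose $0\ne a\in\Lambda$ which kills all of them and is such that $g[1/a]$ is a quasi-isomorphism.

Let $T'$ be the cone of $\alpha_{\Delta_{\mathfrak q}}g:B\otimes_\Lambda R\to T$. It is a finite extension of $\operatorname{cone}(g)\otimes_\Lambda R$ and shifts of the $G_A$ with $A\notin\Delta_{\mathfrak q}$. So it is supported on
$$\Omega=V(a)\cup\bigcup_{A\notin\Delta_{\mathfrak q}}W_A ,$$
which has countable type. No point of $\Omega$ has the same kind as $\mathfrak q$. Indeed, $V(a)$ is empty if $\Lambda$ is a field, and it consists of points of positive characteristic if $\Lambda=\mathbb Z$.

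Let $\bar R=R/I$, with $I$ finitely generated and $V(I)\subset\Omega$. By induction,
$$\operatorname{pd}_{\bar R}(T\otimes\bar R)\le d.\tag{5}$$
Represent $T\otimes\bar R$ by a K-projective complex $Q$ of projectives in degrees $\le d$. For an $\bar R$-module $M$ we get $\operatorname{Ext}^i(T',M)=0$ for $i>d+1$, and
$$\operatorname{Ext}^{d+1}(T',M)=\operatorname{coker}\bigl(\operatorname{Hom}_{\bar R}(Q_d,M)\to\operatorname{Hom}_\Lambda(B_d,M)\bigr).$$
Embed $Q_d$ as a summand of a free module. The image of $B_d$ involves only finitely many coordinates. So this cokernel is the ordinary tensor product $D\otimes_{\bar R}M$, for a finitely presented $\bar R$-module $D$ independent of $M$.

We claim that $aD=0$. Let $\mathfrak p\in V(I)$. Over $\bar R_{\mathfrak p}$ the map $\beta_{\Delta_{\mathfrak p}}$ is defined, since $\Delta_{\mathfrak r}\subset\Delta_{\mathfrak p}$ for $\mathfrak r\subset\mathfrak p$. Thus $B\otimes_\Lambda\bar R_{\mathfrak p}\to\mathsf C(\Delta_{\mathfrak p};\bar R_{\mathfrak p})$ factors through $T\otimes\bar R_{\mathfrak p}$. Hence $D_{\mathfrak p}$ is a quotient of the cokernel of (4) tensored with $\bar R_{\mathfrak p}$, and it is killed by $a$. This proves the claim.

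By Lemma 3.1, (2) holds for $T'$ and all $R$-modules $M$. It then holds for $T$, because $\operatorname{Ext}^i(T',M)\to\operatorname{Ext}^i(T,M)$ is onto for $i>d$. So $\operatorname{Ext}^{d+1}(T,-)$ is right exact and killed by $a$. Therefore
$$\operatorname{Ext}^{d+1}(T,M)=\operatorname{Ext}^{d+1}(T,M/aM),$$
and this vanishes by (5) for $I=(a)$. ∎

## 5. Proof of Theorem A

### Dimension zero

If $W$ is open and closed, $L_W$ is a direct factor of $R$. Conversely, let $\operatorname{pd}L_W\le0$, and apply Lemma 2.1(3) to the class of $1$ in $H_0(L_W)$. Testing on residue fields gives $V(J)=W$. Hence $L_W\otimes R/J^2=0$, and so $J\subset J^2$. Thus $J$ is generated by an idempotent.

From now on $n\ge1$ and $d=n-1$. By (1), we must decide when $\operatorname{pd}\Gamma_W\le d$.

### A free model

For each $s\in\Sigma$, represent $\Gamma_{Z_s}\to R$ by a map from a bounded complex of countably generated free modules. This is possible because each $R[1/x]$ has a countably generated free resolution of length one. Let $P_s$ be the cone of this map. It has a countable basis containing the cycle $1\in R$.

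For $N\subset\Sigma$, let $P_N$ be the direct limit of the finite tensor products of the $P_s$, $s\in N$, along the maps inserting $1$. It represents $L_{W_N}$.

The complex $P_\Sigma$ has a basis of pure tensors with almost all factors equal to $1$. The *support* of a basis element is the finite set of places where its factor is not $1$. Each finite set is the support of only countably many basis elements, and $P_N$ is spanned by those supported in $N$.

Put $G_N=(P_N/R)[-1]$. The component of the differential of $P_\Sigma$ with values in $R\cdot1$ gives compatible maps $G_N\to R$. They represent $\Gamma_{W_N}\to R$.

For $N_1,\dots,N_m\subset N\subset\Sigma$ set
$$G(N;N_1,\dots,N_m)=G_N\Big/\sum_iG_{N_i}.$$
This complex is K-projective. Indeed, its filtration by size of support is degreewise split, and the graded pieces are direct sums of bounded complexes of free modules.

The complexes $G_{N\cap N_A}$ form a cube, and its total complex is quasi-isomorphic to $G(N;N_1,\dots,N_m)$. To see this, consider only the simplicial differential. A basis element with support $e$ contributes the augmented chain complex of the full simplex on $\{i:e\subset N_i\}$. This is acyclic unless that set is empty.

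### Necessity

Let $\operatorname{pd}G_\Sigma\le d$. Choose $h$ with $\partial h+h\partial=\mathrm{id}$ in degrees $>d$. Let $f(e)$ be the union of the supports of the basis elements occurring in $h(b)$, where $b$ ranges over the basis elements with support $e$. This is a countable set.

If $N$ is $f$-closed, then $h(G_N)\subset G_N$. So for $f$-closed sets $N_1,\dots,N_m$ of any cardinality, $h$ descends to $G(\Sigma;N_1,\dots,N_m)$. This complex therefore has $\operatorname{pd}\le d$. Proposition 4.2 gives (a) and (b).

### Sufficiency

Let $f$ be as in the theorem. We prove by induction on $|N|$ that
$$\operatorname{pd}G(N;N_1,\dots,N_m)\le d$$
for all $m\ge0$, all $f$-closed $N$, and all $f$-closed $N_1,\dots,N_m\subset N$. The case $N=\Sigma$, $m=0$ is the required statement.

Let $N$ be countable. At points of $W_N$, the simplicial complexes of the cube are the nerves of $N_1,\dots,N_m$. Elsewhere they have no faces. A set small at a point of $W_N$ can be chosen inside $W_N$. So (a) and (b) hold for the cube, and Proposition 4.3 applies.

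Let $|N|=\lambda$ be uncountable. Enumerate $N$ in order type $\lambda$, and let $M_\alpha$ be the $f$-closure of the first $\alpha$ elements. The $M_\alpha$, $\alpha<\lambda$, form a continuous chain with union $N$, and $|M_\alpha|<\lambda$.

The images of the $G_{M_\alpha}$ filter $G(N;N_1,\dots,N_m)$. The first term is $G(M_0;\,N_1\cap M_0,\dots,N_m\cap M_0)$, and the successive quotients are
$$G(M_{\alpha+1};\,N_1\cap M_{\alpha+1},\dots,N_m\cap M_{\alpha+1},\,M_\alpha).$$
Intersections of $f$-closed sets are $f$-closed, so all these complexes have $\operatorname{pd}\le d$ by induction. Lemma 2.1(2) completes the proof. ∎

## 6. Proofs of Theorems B and C

**Proof of Theorem B.** If $W$ is such a disjoint union, Corollary 3.2 with $T=R$ gives $\operatorname{pd}\Gamma_W\le0$. Now use (1).

Conversely, take $f$ from Theorem A for $n=1$, valid for closed sets of all cardinalities. Apply (b) to a single $f$-closed set $N$. At points of $W\setminus W_N$ the nerve is $\{\emptyset\}$, which has $\tilde H_{-1}\ne0$. At points of $W_N$ it is a point. So $W\setminus W_N$ is Thomason, and $W_N$ is open and closed in $W$ for the dual topology. In particular $Z\setminus W_N$ is basic for every basic $Z\subset W$.

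We show by induction on $|N|$ that $W_N$ is a disjoint union of sets of countable type, for all $f$-closed $N$. This is clear for countable $N$. Otherwise take the chain $(M_\alpha)$ from §5. Then
$$W_N=W_{M_0}\sqcup\bigsqcup_\alpha\bigl(W_{M_{\alpha+1}}\setminus W_{M_\alpha}\bigr).$$
Decompose $W_{M_{\alpha+1}}$ by induction and remove $W_{M_\alpha}$ from each piece. By the preceding paragraph, the pieces still have countable type. Finally take $N=\Sigma$. ∎

**Proof of Theorem C.**

(1) Apply Theorem A with $\Sigma$ the set of all quasi-compact open subsets of $W$ in the dual topology.

(2) Suppose $f$ satisfies Theorem A for $n=2$. Induced subcomplexes of $\Delta_{\mathfrak q}$ are nerves of subfamilies, so they also satisfy (a). Hence $\Delta_{\mathfrak q}$ has no minimal nonface of size $\ge3$ and no induced cycle of length $\ge4$. It is therefore the clique complex of a chordal graph.

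The components of such a complex are contractible: by Dirac's theorem, one can repeatedly remove a vertex whose neighbours form a clique. So (a) holds over every field. Condition (b) says that distinct components of $\Delta_{\mathfrak q}$ lie in distinct components of $\Delta_{\mathfrak p}$, which does not involve the field.

(3) Let $\pi:\operatorname{Spec}R'\to X$ be the induced map, which is surjective. Base change does not increase $\operatorname{pd}$. So we assume $\operatorname{pd}_{R'}L_{\pi^{-1}W}\le n$ and prove $\operatorname{pd}_RL_W\le n$.

If $n=0$, then $\pi^{-1}W$ is open and closed. So $W$ and its complement are images of affine schemes and are stable under specialization. Hence both are closed.

Let $n\ge1$ and $d=n-1$. Take $f$ from Theorem A for the family $(\pi^{-1}Z_s)_{s\in\Sigma}$. For given closed sets $N_i$, the nerve at $\mathfrak p'$ equals the nerve at $\pi(\mathfrak p')$. So (a) holds on $X$.

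To prove (b), let $\Delta'$ occur on a set small at $\mathfrak q$. The sets
$$\{\mathfrak p'\in\pi^{-1}Z:\Delta_{\mathfrak p'}=\Delta'\},\qquad Z\ni\mathfrak q\text{ basic},$$
are nonempty and downward directed. By compactness, their closures in the constructible topology have a common point $\mathfrak r'$. Its image $\mathfrak r$ lies in every such $Z$, so $\mathfrak q\subset\mathfrak r$.

Basic sets are open in the constructible topology, so $\Delta'$ occurs on every basic set containing $\mathfrak r'$. By (b) at $\mathfrak r'$, together with Lemma 4.1 if the characteristics of $\mathfrak q$ and $\mathfrak r$ differ, the map $h_d(\Delta_{\mathfrak r};k(\mathfrak q))\to h_d(\Delta';k(\mathfrak q))$ is injective.

Now lift $\mathfrak q\subset\mathfrak r$ to a pair $\mathfrak q''\subset\mathfrak r''$. Every basic set containing $\mathfrak q''$ contains $\mathfrak r''$. So (b) at $\mathfrak q''$ shows that $h_d(\Delta_{\mathfrak q};k(\mathfrak q))\to h_d(\Delta_{\mathfrak r};k(\mathfrak q))$ is injective. Composing the two maps gives (b) at $\mathfrak q$.

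(4) For Noetherian $R$ the poset determines the topology. By Theorem A, it suffices to show that the supremum equals
$$n=\sup_{\mathfrak p}\operatorname{pd}_{R/\mathfrak p}k(\mathfrak p).$$
No novelty is claimed for this equality (compare [RG, G]), but here is a proof. Base change of the flat modules $R_{\mathfrak p}$ shows that the supremum is at least $n$.

For the converse, let $n$ be finite and $F$ flat. By Noetherian induction, assume that flat modules over proper quotients of $R$ have $\operatorname{pd}\le n$. If $xy=0$ with $x,y\ne0$, apply Lemma 2.1(1) to $X=V(x)\cup V(y)$.

If $R$ is a domain, well-order $\Sigma=R\setminus\{0\}$ and put $Z_s=V(s)$. Filter $G_\Sigma$ by the initial segments of $\Sigma$, and tensor with a free resolution of $F$. The quotients represent $\Gamma_{V(s)}\otimes F_s$, where $F_s$ is the flat module obtained from $F$ by inverting all elements preceding $s$. Corollary 3.2 and Lemma 2.1(2) give $\operatorname{pd}(\Gamma_W\otimes F)\le n$. Also $L_W\otimes F$ is a vector space over the fraction field, so it has $\operatorname{pd}\le n$. Hence $\operatorname{pd}F\le n$. ∎

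## 7. Proof of Theorem D

Let $\Delta$ be the six-vertex triangulation of $\mathbb{RP}^2$. It has all 15 possible edges and 10 of the 20 possible triangles. Let $D$ be a discrete set of cardinality $\aleph_6$, with one-point compactification $D^+=D\cup\{\infty\}$. For $x\in(D^+)^6$ put $\tau(x)=\{i:x_i=\infty\}$. Define the open subset
$$W=\{x\in(D^+)^6:\tau(x)\in\Delta\}.$$
Its one-point compactification $W^+=W\cup\{*\}$ is profinite.

Write $k_c(O)$ for the compactly supported locally constant functions $O\to k$. Put $R=k_c(W^+)$, so that $\operatorname{Spec}R=W^+$. The basic subsets of $W$ are its compact open subsets. The object $L_W$ is the residue field at $*$, and $\Gamma_W=k_c(W)$. We first show that $\operatorname{pd}_RL_W=c(k)$.

**Upper bound.** For $\sigma\in\Delta$, the set
$$O_\sigma=\{x:\tau(x)\subset\sigma\}=(D^+)^\sigma\times D^{[6]\setminus\sigma}$$
is a disjoint union of compact open sets. So $k_c(O_\sigma)$ is projective.

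The cell decomposition of $\mathbb{RP}^2$ dual to $\Delta$ has a cell $\sigma^*$ of dimension $3-|\sigma|$ for each nonempty $\sigma\in\Delta$. The faces of $\sigma^*$ are the $\rho^*$ with $\rho\supset\sigma$. The incidence numbers define a complex of projectives in degrees $2,1,0$,
$$Y:\quad\bigoplus_{|\sigma|=1}k_c(O_\sigma)\to\bigoplus_{|\sigma|=2}k_c(O_\sigma)\to\bigoplus_{|\sigma|=3}k_c(O_\sigma),$$
with an augmentation to $k_c(W)$. The stalk of $Y$ at $x\in W$ is the cellular chain complex of the closed cell $\tau(x)^*$ if $\tau(x)\ne\emptyset$, and of $\mathbb{RP}^2$ otherwise. Hence $H_0(Y)=k_c(W)$.

If $\operatorname{char}k\ne2$, then $Y$ is a resolution, and $\operatorname{pd}\Gamma_W\le2$. If $\operatorname{char}k=2$, then $H_1(Y)$ and $H_2(Y)$ have stalks only on the discrete open set $D^6$, so they are projective. The truncation triangle $Y_{\ge1}\to Y\to H_0(Y)$, whose first term has just these two homology modules, gives $\operatorname{pd}\Gamma_W\le3$. In both cases $\operatorname{pd}L_W\le c(k)$.

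**Lower bound.** Let $\Sigma$ be the set of functions $\varphi:[6]\setminus\sigma\to D$ with $\sigma\in\Delta$. Let $Z_\varphi$ be the compact open set of all $x$ extending $\varphi$. These sets cover $W$. For $E\subset D$, let $N(E)$ consist of the $\varphi$ with values in $E$.

Let $f$ be any closure rule. Each $E\subset D$ lies in a smallest set $\overline E$ for which $N(\overline E)$ is $f$-closed, and $|\overline E|\le|E|+\aleph_0$.

We use Kuratowski's free set argument. Choose $\emptyset=D_0\subset D_1\subset\dots\subset D_6=D$ with $|D_i|=\aleph_i$ for $i\ge1$. Choose $a_6,\dots,a_1$ in this order, with
$$a_i\in D_i\setminus\overline{D_{i-1}\cup\{a_{i+1},\dots,a_6\}}.$$
Then the countable set $E_i=\overline{\{a_j:j\ne i\}}$ does not contain $a_i$.

Put $N_i=N(E_i)$ and $a=(a_1,\dots,a_6)\in W$. The functions $\varphi$ with $a\in Z_\varphi$ are the restrictions $a|_{[6]\setminus\sigma}$, $\sigma\in\Delta$. Such a restriction lies in $N_i$ exactly when $i\in\sigma$. So the nerve at $a$ is $\Delta$.

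If $\operatorname{char}k=2$, then $\tilde H_2(\Delta;k)\ne0$, so (a) fails for $n=3$. Over any field, three vertices not spanning a triangle give a subfamily whose nerve is a circle, so (a) fails for $n=2$. By Theorem A, $\operatorname{pd}L_W\ge c(k)$.

**Part (1).** Every nonempty closed subset of $W^+$ has an isolated point. So every nonzero $R$-module has a simple submodule, and every module has a continuous filtration by simple modules. By Auslander's lemma, the global dimension is the supremum of the projective dimensions of the residue fields.

At $*$ this dimension is $c(k)$. A point $x\in W$ has a compact open neighbourhood homeomorphic to $(D^+)^{\tau(x)}$. The residue field of $k_c(D^+)$ at $\infty$ has the projective resolution $k_c(D)\to k_c(D^+)$. Taking tensor powers over $k$ shows that the residue field at $x$ has $\operatorname{pd}\le|\tau(x)|\le3$. So the global dimension is $c(k)$.

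**Part (2).** Give $X'=W\sqcup\{\eta\}$ the topology whose proper closed subsets are the compact subsets of $W$. Its nonempty quasi-compact open sets are the complements of the compact open subsets of $W$. They form a base closed under finite intersections. Its irreducible closed sets are the points of $W$ and $X'=\overline{\{\eta\}}$. So $X'$ is spectral.

By Hochster's theorem [H1], whose construction works over any prescribed field, $X'=\operatorname{Spec}R_k$ for a $k$-algebra $R_k$. We may take $R_k$ reduced, so that it is a one-dimensional domain. Its fraction field is $L_W$, and the dual topology on $W\subset X'$ is the original topology of $W$. By Theorem C(1), the fraction field has projective dimension $c(k)$. ∎

## 8. Proof of Theorem E

**The condition is necessary.** Let $R'$ be one of the rings in the statement, with index set $J$. Then $U_{J'}\otimes R'$ is $R'$ if $J'\subset J$, and zero otherwise. So every $R'$-module $M$ is weakly cotorsion. If $F$ is flat and strongly flat, then $\operatorname{Ext}^1_{R'}(F\otimes R',M)=\operatorname{Ext}^1_R(F,M)=0$. Thus $F\otimes R'$ is projective.

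**The condition is sufficient.** Let $W_i$ be the Thomason set of $U_i$, and put $W^J=\bigcap_{i\notin J}W_i$, with $W^{[m]}=X$. Tensoring the triangles $\Gamma_{W_i}\to R\to U_i$ shows that $F$ is a finite iterated extension, without shifts, of the objects
$$T_J=\Gamma_{W^J}\otimes U_J\otimes F,\qquad J\subset[m].$$
It suffices to show that $\operatorname{Ext}^1(T_J,C)=0$ for weakly cotorsion $C$.

By Theorem B, each $W_i$ is a disjoint union of sets of countable type. This property passes to finite intersections and preimages. So it holds for the preimage $W'$ of $W^J$ in $\operatorname{Spec}U_J$.

Let $I\subset U_J$ be finitely generated with $V(I)\subset W'$. By quasi-compactness, for each $i\notin J$ there is a finitely generated $I_i\in\mathbb G_i$ with $V(I)\subset V(I_iU_J)$. Replacing $I_i$ by a power, we get $I_iU_J\subset I$. So $F\otimes U_J/I$ is projective over $U_J/I$, by hypothesis. Corollary 3.2, applied over $U_J$, gives $\operatorname{pd}_{U_J}T_J\le0$.

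Since $\operatorname{pd}_RU_J\le1$ and $C$ is weakly cotorsion, $\mathbf R\!\operatorname{Hom}_R(U_J,C)$ is the module $\operatorname{Hom}_R(U_J,C)$. Therefore
$$\operatorname{Ext}^1_R(T_J,C)=\operatorname{Ext}^1_{U_J}\bigl(T_J,\operatorname{Hom}_R(U_J,C)\bigr)=0.$$

**The converse for $m=1$.** Suppose the characterization holds for $U=U_1$. As in [PS, Proposition 1.2], we test it on a syzygy. Take $0\to H\to P\to U\to0$ with $P$ free. Then $H$ is flat, $U\otimes H$ is projective over $U$, and $H/IH\cong P/IP$ for $I\in\mathbb G$. So $H$ is strongly flat. This means that $\operatorname{Ext}^2(U,C)=0$ for all weakly cotorsion $C$.

For any module $M$, take a universal extension
$$0\to M\to C\to U^{(E)}\to0,$$
so that $\operatorname{Hom}(U,U^{(E)})\to\operatorname{Ext}^1(U,M)$ is onto. We have $\operatorname{Ext}^1_R(U,U^{(E)})=\operatorname{Ext}^1_U(U,U^{(E)})=0$. Hence $C$ is weakly cotorsion, and $\operatorname{Ext}^2(U,M)$ embeds in $\operatorname{Ext}^2(U,C)=0$. Thus $\operatorname{pd}_RU\le1$. ∎

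## References

[A] K. Aoki, *On cohomology of locally profinite sets*, arXiv:2411.05995.

[AF] L. Avramov, H.-B. Foxby, *Homological dimensions of unbounded complexes*, J. Pure Appl. Algebra 71 (1991).

[AHT] L. Angeleri Hügel, D. Herbera, J. Trlifaj, *Divisible modules and localization*, J. Algebra 294 (2005).

[BF] P. Balmer, G. Favi, *Generalized tensor idempotents and the telescope conjecture*, Proc. London Math. Soc. 102 (2011).

[BP] S. Bazzoni, L. Positselski, *S-almost perfect commutative rings*, J. Algebra 532 (2019).

[FS] L. Fuchs, L. Salce, *S-divisible modules over domains*, Forum Math. 4 (1992).

[G] L. Gruson, *Dimension homologique des modules plats sur un anneau commutatif noethérien*, Symposia Math. XI (1973).

[H1] M. Hochster, *Prime ideal structure in commutative rings*, Trans. Amer. Math. Soc. 142 (1969).

[H2] M. Hochster, *Cohen–Macaulay rings, combinatorics, and simplicial complexes*, in: Ring Theory II, Dekker, 1977.

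[K] I. Kaplansky, *The homological dimension of a quotient field*, Nagoya Math. J. 27 (1966).

[L] S. B. Lee, *On divisible modules over domains*, Arch. Math. 53 (1989).

[O1] B. Osofsky, *Global dimension of valuation rings*, Trans. Amer. Math. Soc. 127 (1967).

[O2] B. Osofsky, *Homological dimension and the continuum hypothesis*, Trans. Amer. Math. Soc. 132 (1968).

[Pi] R. S. Pierce, *The global dimension of Boolean rings*, J. Algebra 7 (1967).

[P1] L. Positselski, *Flat ring epimorphisms of countable type*, arXiv:1808.00937.

[P2] L. Positselski, *Flat commutative ring epimorphisms of almost Krull dimension zero*, arXiv:2009.03389.

[PS] L. Positselski, A. Slávik, *On strongly flat and weakly cotorsion modules*, Math. Z. 291 (2019); arXiv:1708.06833.

[Re] G. Reisner, *Cohen–Macaulay quotients of polynomial rings*, Adv. Math. 21 (1976).

[RG] M. Raynaud, L. Gruson, *Critères de platitude et de projectivité*, Invent. Math. 13 (1971).
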